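\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{hypo}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{nota}[theo]{Notation}
\newtheorem{exam}[theo]{Example}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ex}{ex}
\newcommand{\A}{\mathbf A}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\Fb}{\overline F}
\newcommand{\mes}{\boldsymbol\omega}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Points of bounded height on varieties of unseparated flags}
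\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be the quotient of a semisimple group over a global function field by a parabolic subgroup scheme, reduced or not. Leaving aside the exotic subgroups of $G_2$ in characteristic $2$, we prove that the height zeta function of $V$ is rational and we find its domain of convergence. When the stabilizer contains a smooth parabolic subgroup, which is no restriction for quasi-split groups, we determine the order of the first pole and its leading coefficient for every ample class and every adelic metric. The order is read from the Dynkin diagram. The coefficient is a convergent sum of Peyre constants of flag varieties contained in $V$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Franke, Manin and Tschinkel \cite{FMT} observed that the height zeta function of a flag variety over a number field is an Eisenstein series, and Peyre \cite{Pe95} expressed its leading coefficient by means of a Tamagawa measure. Over a global function field, the quotient $V=P\backslash G$ of a semisimple group by a \emph{reduced} parabolic subgroup was treated by Lai and Yeung \cite{LY} and by Peyre \cite{Pe}. For the heights attached to a maximal compact subgroup, Peyre deduced from the work of Morris that the zeta function converges on the ample cone translated by $\omega_V^{-1}$, that it is rational, and that it has a pole of order $\operatorname{rk}\Pic V$ at $\omega_V^{-1}$ with the expected constant.

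In characteristic $p$ there are many other projective homogeneous varieties, such as the hypersurface $\sum x_i^py_i=0$ in $\PP^n\times\PP^n$. Their stabilizers are not reduced. They were classified by Wenzel \cite{We}, Haboush and Lauritzen \cite{HL} and Maccan \cite{Ma}, and their forms over arbitrary fields are studied in \cite{BMS}. The rational points need no longer form one orbit, so the zeta function is no longer an Eisenstein series. Inseparable covers are known to disturb Manin's conjecture (see \cite{LT}), but we know of no earlier determination of these zeta functions.

We extend Peyre's theorem to these varieties, and at the same time to all ample classes and all adelic metrics. Rationality persists. The anticanonical class has to be replaced by another class $\kappa$, the order of the pole drops, and the constant becomes a sum over subvarieties, of the kind introduced by Batyrev and Tschinkel \cite{BT} for fibrations. Two things are left open. We do not treat the exotic subgroups of $G_2$ in characteristic $2$. If $P$ contains no smooth parabolic subgroup defined over the ground field, we obtain rationality and the domain of convergence, but not the leading term.

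The variety $V$ is a tower of flag varieties whose groups are linked by inseparable isogenies. Pulling back by such an isogeny does not preserve automorphic forms. We therefore work with a larger class of functions, those which are piecewise exponential polynomials along split tori, and we show that it is stable under the formation of Eisenstein series. This class is related to the asymptotically finite functions of Sakellaridis \cite{Sa}, and the use of Presburger sets to prove rationality goes back to Denef \cite{De}. Once the counting function is known to be of this form, estimates for its exponential rate of growth give sharp bounds.

Part 1 introduces the heights. Part 2 recalls Peyre's theorem and extends it to all metrics. The result is stated in part 3 and proved in part 4.

\section{Heights on homogeneous varieties}

\subsection{Notation}

Let $F$ be a global function field of characteristic $p$ and genus $g_F$, with constant field $\mathbf F_q$, ad\`ele ring $\A$ and absolute Galois group $\Gamma$. A bar denotes base change to an algebraic closure $\Fb$.

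Let $G$ be a smooth connected semisimple $F$-group. A \emph{parabolic subgroup scheme} is a closed $F$-subgroup scheme $P$ such that $V=P\backslash G$ is projective. We reserve the term \emph{parabolic subgroup} for smooth ones. The variety $V$ is smooth, has a base point $o$, and has a free Picard group, whose rank we call $t$. Since $P$ contains the centre, $G$ may be changed by a central isogeny. It may also be replaced by its \emph{faithful quotient}, the quotient by the scheme-theoretic kernel of its action on $V$. We call $V$ a \emph{flag variety} if the image of $P$ in the faithful quotient is smooth.

\subsection{Twisted heights and the zeta function}

Choose a basis of $\Pic V$ consisting of ample line bundles, and an adelic metric on each of them \cite[\S1.2]{Pe}. As in \cite{Pe}, condition (P) means that the metrics take their nonzero values in $q^\Z$.

A fixed power of every line bundle has a unique $G$-linearization. For a linearized metrized line bundle $L$, a point $x\in V(F)$ and $g\in G(\A)$, put
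\[
H(L,x,g)=\prod_v\|\ell g_v\|_v^{-1},\qquad 0\ne\ell\in L(x).
\]
By linearity we get $H(s,x,g)=q^{\pr s{h(x,g)}}$ for $s\in\Pic(V)_\C$, with $h(x,g)\in\Pic(V)_\R^\vee$. We omit $g$ when $g=1$. The height zeta function is
\[
\zeta_V(s)=\sum_{x\in V(F)}H(s,x)^{-1}.
\]

We have $h(x\gamma,g)=h(x,\gamma g)$ for $\gamma\in G(F)$. As $V(\A)$ is compact, $h(x,g)$ changes by a uniformly bounded amount if the metrics are changed, or if $g$ is multiplied on the right by an element of a fixed compact set. Under (P), it takes its values in a lattice and is right invariant under a compact open subgroup of $G(\A)$.

\section{Tamagawa measures on flag varieties}

\subsection{Peyre's theorem}

Let $W$ be a flag variety of Picard rank $t$, and let $H$ be the height given by an adelic metric on $\omega_W^{-1}$. The metric defines local measures $\mes_v=\|\partial_{x_1}\wedge\dots\wedge\partial_{x_n}\|_v\,dx_1\cdots dx_n$, where $\mathcal O_v$ has volume $1$. Put
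\begin{gather*}
\mes_H=q^{(1-g_F)\dim W}\Bigl(\lim_{s\to1}(s-1)^tL(s,\Pic\overline W)\Bigr)\prod_vL_v(1,\Pic\overline W)^{-1}\mes_v,\\
\alpha^*(W)=\int_{C_{\rm eff}(W)^\vee}e^{-\pr{\omega_W^{-1}}y}dy,\qquad
\theta_H^*(W)=\alpha^*(W)\,\mes_H\bigl(\overline{W(F)}\bigr),
\end{gather*}
where $\overline{W(F)}$ is the closure in $W(\A)$. The cohomological factor $\beta(W)$ equals $1$.

\begin{theo}[{Peyre \cite[\S3.5]{Pe}}]\label{peyre}
Let $W=P\backslash G$ with $P$ smooth and $G$ simply connected. For a suitable compact open subgroup $K=\prod K_v$ acting transitively on $W(\A)$, and for $K$-invariant metrics, $\zeta_W(s)$ converges absolutely when $\operatorname{Re}s-\omega_W^{-1}$ is ample. It is a rational function of powers of $q$, and
$\lim_{s\to1}(s-1)^t\zeta_W(s\omega_W^{-1})=\theta_H^*(W)>0$.
\end{theo}

\subsection{Arbitrary metrics}

Over number fields, the equidistribution statement below is due to Peyre \cite{Pe95}.

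\begin{prop}\label{equi}
Let $W$ be a flag variety with arbitrary adelic metrics.
\begin{enumerate}
\item[(a)] The set $W(F)$ is dense in $W(\A)$. As $s\to1^+$, the measures
$(s-1)^t\sum_{x\in W(F)}H(x)^{-s}\delta_x$ converge weakly to $\alpha^*(W)\mes_H$. In particular their mass tends to $\theta_H^*(W)$, and the mass of a proper closed subvariety tends to $0$.
\item[(b)] The number of $x\in W(F)$ with $\|h(x)-d\|\le1$ is $O(q^{\pr{\omega_W^{-1}}d})$.
\end{enumerate}
\end{prop}

\begin{proof}
A change of metric multiplies $H^{-1}$ and $\mes_H$ by the same continuous positive function. So we may use the metrics of Theorem \ref{peyre}.

(a) Let $\mu$ be a weak limit along a sequence $s_n\to1$. The function $c(x,g)=\prod_v\|\ell_vg_v\|_v/\|\ell_v\|_v$, where $0\ne\ell_v\in\omega_W^{-1}(x_v)$, is the Jacobian of $g$ at $x\in W(\A)$ for the measure $\mes_H$. For a locally constant $f\ge0$ on $W(\A)$ put
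\[
\Phi(g)=\int f(xg)c(x,g)\,d\mu(x)=\lim_n\,(s_n-1)^t\sum_{x\in W(F)}f(xg)H(x,g)^{-s_n}.
\]
This is a function on $Y=G(F)\backslash G(\A)/K'$ for some compact open $K'$. Choose a place $v$ where $G$ is quasi-split, $f$ does not depend on $x_v$, and $K'$ has the factor $K_v$. Since $K_v$ is transitive on $W(F_v)$ and preserves $\mes_v$, we have $\int_{K_v}c(xk,u)\,dk=1$ for $u\in G(F_v)$. Hence $\int_{K_v}\Phi(gku)\,dk=\Phi(g)$.

So $\Phi$ is harmonic for the Markov chain on $Y$ defined by a bi-$K_v$-invariant probability measure of full support on $G(F_v)$. This chain is irreducible by strong approximation \cite{Pr}. It is recurrent because $Y$ has finite volume \cite{Ha}. Its nonnegative harmonic functions are therefore constant. Taking $g\in K$, we see that $\mu$ is $K$-invariant, hence proportional to $\mes_H$. Its mass is $\theta_H^*(W)>0$ and its support lies in $\overline{W(F)}$, which proves (a).

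(b) The number of $x$ with $h(x,g)=d$ is a function on $G(F)\backslash G(\A)/K$. Its value at $1$ is at most a constant times its integral, which is the volume of $\{g\in P(F)\backslash G(\A):h(o,g)=d\}$. This volume is $O(q^{\pr{\omega_W^{-1}}d})$, by the Iwasawa decomposition and the finiteness of the volume of $M(F)\backslash M(\A)^1$ for a Levi subgroup $M$ of $P$.
\end{proof}

\section{Presentation of the result}

\subsection{Geometry of varieties of unseparated flags}

\begin{nota}
Over $\Fb$, choose a maximal torus and a Borel subgroup $T\subset B\subset\overline P$. Let $\Phi^+$ be the set of positive roots and $\Delta$ the set of simple roots, viewed as the Dynkin diagram. For $J\subset\Delta$, let $P_J\supset B$ be the parabolic subgroup whose Levi subgroup has the root system $\Phi_J$ generated by $J$. Put $P^\alpha=P_{\Delta-\{\alpha\}}$. Write $\overline P_{\rm red}=P_I$ and $\Sigma=\Delta-I$. The group $\Gamma$ acts on $\Delta$ and preserves $\Sigma$.

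The map $X=P_I\backslash\overline G\to\overline V$ is finite and purely inseparable. It identifies $\Pic(\overline V)_\R$ with the space of sums $s=\sum_{\alpha\in\Sigma}s_\alpha\varpi_\alpha$ of fundamental weights, a line bundle corresponding to the weight of the right action of $T$ on its fibre at $o$. The space $\Pic(V)_\R$ consists of the $\Gamma$-invariant sums. The ample cone, which is the interior of the effective cone, is given by $s_\alpha>0$ for all $\alpha$.

For $\beta\in\Phi^+-\Phi_I$, let $e_\beta$ be the order of the intersection of $\overline P$ with the root group $U_{-\beta}$. The orbits $oU_{-\beta}$ are $\dim V$ smooth curves with the distinct tangent weights $e_\beta\beta$. Hence
\begin{equation}\label{canon}
\omega_V^{-1}=\sum_{\beta\in\Phi^+-\Phi_I}e_\beta\,\beta.
\end{equation}
\end{nota}

The following hypothesis is in force from now on.

\begin{hypo}\label{H1}
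The group scheme $P$ is \emph{quasi-standard}: $\overline P=\bigcap_{\alpha\in\Sigma}\mathcal K_\alpha P^\alpha$, where $\mathcal K_\alpha$ is the kernel of an isogeny of the simple factor of $\overline G$ containing $\alpha$.
\end{hypo}

By \cite{We,HL,Ma}, a parabolic subgroup scheme is a product over the simple factors, and Hypothesis \ref{H1} always holds unless $p=2$ and $G$ has a factor of type $G_2$. The isogenies can be taken to be powers of Frobenius, possibly composed with a very special isogeny. For a given simple factor their kernels are totally ordered \cite[\S1.2]{Ma}.

Over $\Fb$, the fibration in the next lemma is known \cite[\S3]{Ma}.

\begin{lemma}\label{tower}
Suppose that $G$ acts faithfully on $V$. The set $\Sigma_0=\{\alpha:\overline P\subset P^\alpha\}$ is $\Gamma$-stable and meets every component of $\Delta$. The group $Q=P_{\Delta-\Sigma_0}$ is defined over $F$. The variety $V'=P\backslash Q$ is homogeneous under the adjoint semisimple quotient of $Q$, it satisfies Hypothesis \ref{H1}, and
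\begin{equation}\label{decomp}
V(F)=\coprod_{\gamma\in Q(F)\backslash G(F)}V'(F)\gamma.
\end{equation}
\end{lemma}

\begin{proof}
In each simple factor, the smallest $\mathcal K_\alpha$ is a normal subgroup scheme contained in $\overline P$. It is therefore trivial, and $\alpha\in\Sigma_0$. The set $\Sigma_0$ is stable because $P$ is defined over $F$.

Let $Y$ be the $F$-variety of parabolic subgroups of the type of $Q$. The fixed scheme $Y^P$ has the single geometric point $Q$, and over $\Fb$ it lies in the finite smooth scheme $\overline Y{}^T$. So it is a rational point.

The kernel of the adjoint quotient of $Q$ lies in $B$, hence in $P$. This quotient has no factor of type $G_2$, so it satisfies Hypothesis \ref{H1}. Finally \eqref{decomp} follows from the surjectivity of $G(F)\to Y(F)$.
\end{proof}

\begin{defi}
For $J\subset\Sigma$, let $V_J\subset\overline V$ be the orbit $oP_{I\cup J}$. It is projective and homogeneous under the semisimple quotient of $P_{I\cup J}$, and it satisfies Hypothesis \ref{H1}. We call $J$ \emph{admissible} if $V_J$ is a flag variety.

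Let $\kappa=\kappa(V)\in\Pic(V)_{\mathbf Q}$ be the class whose restriction to each $V_{\{\alpha\}}$ is anticanonical. By \eqref{canon},
\[
\kappa_\alpha=\sum_{\beta\in\Phi^+_{I\cup\{\alpha\}}-\Phi_I}e_\beta\pr\beta{\check\alpha}\qquad(\alpha\in\Sigma).
\]
\end{defi}

Part of our result requires a second hypothesis.

\begin{hypo}\label{H2}
The group scheme $P$ contains a minimal parabolic $F$-subgroup $P_0$.
\end{hypo}

This holds if $P$ is smooth. If $G$ is quasi-split, it holds after a change of base point, since the fixed scheme in $V$ of a Borel $F$-subgroup is a rational point by the argument above. Under Hypothesis \ref{H2} we take $B\subset\overline{P_0}$. Then $X$ is defined over $F$, and so are $P_{I\cup J}$ and $V_J$ for $\Gamma$-stable $J$.

\begin{lemma}\label{adm}
Assume Hypothesis \ref{H2}.
\begin{enumerate}
\item[(a)] A set $J$ is admissible if and only if its intersection with each component of $I\cup J$ is. In that case its subsets are admissible and $\kappa|_{V_J}=\omega_{V_J}^{-1}$.
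\item[(b)] Every $\Gamma$-orbit in $\Sigma$ is admissible.
\item[(c)] We have $\kappa_\alpha\ge\kappa_\alpha(X)$. If equality holds for all $\alpha\in J$, then $J$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The variety $V_J$ is a product over the components of $I\cup J$. If it is a flag variety and $J'\subset J$, then $V_{J'}$ is a flag variety and a fibre of a smooth fibration of $V_J$. So $\omega_{V_J}$ restricts to $\omega_{V_{J'}}$.

(b) Apply Lemma \ref{tower} to $V_J$, where $J$ is an orbit. Then $\Sigma_0=J$, so the stabilizer is contained in its reduced subgroup.

(c) The sum $\eta=\sum(e_\beta-1)\beta$ over $\Phi^+_{I\cup\{\alpha\}}-\Phi_I$ is a difference of characters of $P_I$, hence orthogonal to $I$. For an invariant scalar product, $(\eta,\eta)=m(\eta,\alpha)$, where $m\ge0$ is the coefficient of $\alpha$ in $\eta$. So $\kappa_\alpha-\kappa_\alpha(X)=\pr\eta{\check\alpha}\ge0$, with equality only if all these $e_\beta$ are $1$.

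For the second assertion we may assume $J=\Sigma$. Suppose that $\overline P\ne P_I$. Then $\Lie\overline P/\Lie P_I$ contains a $B$-eigenvector. Its weight is $-\beta$, with $\beta\in\Phi^+-\Phi_I$ and $e_\beta>1$. Choose $\alpha\in\Delta$ with $\pr\beta{\check\alpha}>0$. As $-\beta$ is not dominant for $\alpha$, the eigenvector maps to zero in the $P_{I\cup\{\alpha\}}$-module $\Lie\overline G/\Lie P_{I\cup\{\alpha\}}$. Thus $\beta\in\Phi_{I\cup\{\alpha\}}$. It follows that $\alpha\in\Sigma$ and $\kappa_\alpha>\kappa_\alpha(X)$.
\end{proof}

\subsection{Expression of the order and of the constant}

Assume Hypothesis \ref{H2}. Let $L\in\Pic(V)_{\mathbf Q}$ be ample. After scaling, we may suppose that $L-\kappa$ is effective but not ample. Put
\[
\Sigma(L)=\{\alpha\in\Sigma:L_\alpha=\kappa_\alpha\}.
\]

\begin{defi}
Let $r=r(L)$ be the largest number of $\Gamma$-orbits in a $\Gamma$-stable admissible subset of $\Sigma(L)$, and let $\mathcal J(L)$ be the set of subsets attaining this maximum. Let $\mathcal W(L)$ be the set of closed $F$-subvarieties $W\subset V$ such that $W(F)\ne\emptyset$ and the scheme $\overline W$ is a $G(\Fb)$-translate of $V_J$ for some $J\in\mathcal J(L)$.
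\end{defi}

We have $r\ge1$ by Lemma \ref{adm}(b). Lemma \ref{fibre} will show that each $W\in\mathcal W(L)$ is $F$-isomorphic to the flag variety $V_J$. The restriction of $L$ to $W$ is anticanonical by Lemma \ref{adm}(a). So the metric on $L$ defines a constant $\theta_H^*(W)$.

\subsection{Statement of the result}

\begin{theo}\label{main}
Let $V=P\backslash G$, where $P$ is a parabolic subgroup scheme satisfying Hypothesis \ref{H1}, and choose arbitrary adelic metrics.
\begin{enumerate}
\item[(i)] The domain of absolute convergence of $\zeta_V$ is the tube over the open polyhedron of Proposition \ref{general}. Under condition {\rm(P)}, $\zeta_V$ is a rational function of $q^{-s_1},\dots,q^{-s_t}$, where the $s_i$ are the coordinates of $s$ in a basis of $\Pic V$.
\end{enumerate}
Assume moreover Hypothesis \ref{H2}.
\begin{enumerate}
\item[(ii)] The series $\zeta_V(s)$ converges absolutely if and only if $\operatorname{Re}s-\kappa$ is ample.
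\item[(iii)] For every ample class $L$, scaled as above,
\[
\lim_{s\to1^+}(s-1)^{r(L)}\zeta_V(sL)=\sum_{W\in\mathcal W(L)}\theta_H^*(W),
\]
and the right-hand side is finite and positive.
\end{enumerate}
\end{theo}

\begin{rem}
If $V$ is a flag variety and $L=\kappa=\omega_V^{-1}$, then $r=t$ and $\mathcal W(L)=\{V\}$, which gives back Theorem \ref{peyre}.

In every other case satisfying Hypothesis \ref{H2}, we have $r(L)<t$ for all $L$, and $\omega_V^{-1}$ lies outside the closure of the domain of convergence. To see the latter, let $G$ act faithfully. The nonzero sum of positive roots $\eta=\omega_V^{-1}-\omega_X^{-1}$ involves no simple root of $\Sigma_0$. So some $\alpha\in\Delta$ is adjacent to its support without belonging to it. Then $\pr\eta{\check\alpha}<0$, whence $\alpha\in\Sigma$ and $(\omega_V^{-1})_\alpha<\kappa_\alpha(X)\le\kappa_\alpha$.
\end{rem}

\begin{exam}
If $p\ge5$, or if $G$ is simply laced, $\mathcal K_\alpha$ is the kernel of the $n_\alpha$-th power of Frobenius. Then $\kappa_\alpha=p^{n_\alpha}\kappa_\alpha(X)$, and $J$ is admissible if and only if $n_\alpha$ is constant on the part of $J$ in each component of $I\cup J$. If $G$ is split, $I=\emptyset$ and the $n_\alpha$ are distinct, $r(\kappa)$ is the largest number of pairwise non-adjacent vertices of the Dynkin diagram.
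\end{exam}

\begin{exam}
Let $V\subset\PP^n\times\PP^n$ be given by $\sum x_i^py_i=0$, with $n\ge2$. Then $\omega_V^{-1}=\mathcal O(n+1-p,n)$, while $\kappa=\mathcal O(n,n)$ and $r(\kappa)=1$. The members of $\mathcal W(\kappa)$ are the fibres over the rational points $x$ and the reduced fibres over the points $y=(z_0^p:\dots:z_n^p)$ with $z$ rational. For the standard heights,
\[
\lim_{s\to1}(s-1)\zeta_V(s\kappa)=\theta_H^*(\PP^{n-1})\sum_{x\in\PP^n(F)}\bigl(H_{\mathcal O(1)}(x)^{-n-p}+H_{\mathcal O(1)}(x)^{-np-1}\bigr).
\]
\end{exam}

\section{Proof of the result}

\subsection{Constructible functions and reduction theory}

A \emph{Presburger set} in $\Z^k$ is a Boolean combination of rational half-spaces and cosets of sublattices. A function on $\Z^k$ is \emph{constructible} if there is a finite partition into Presburger sets on each of which it is an exponential polynomial $\sum_zP_z(x)z^x$, with $z\in(\C^*)^k$. Such functions are stable under sums, products and affine substitutions.

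\begin{lemma}\label{presb}
{\rm(a)} If $f(x,y)$ is constructible and has finite support in $x$ for each $y$, then $\sum_xf(x,y)$ is constructible.

{\rm(b)} A Presburger set is a finite disjoint union of sets $d_0+\N v_1+\dots+\N v_k$ with linearly independent $v_i$. Consequently a constructible function supported in a translate of $\N^t$ has a rational generating series.
\end{lemma}

\begin{proof}
For (a) we may assume that $x$ is a single variable. Refine the partition into cells given by $y\in Y$, a congruence on $x$, and $u(y)\le x\le u'(y)$, where $u$ and $u'$ are affine or infinite. On an unbounded cell $f$ vanishes, because an exponential polynomial which is eventually zero on a progression is zero on it. On a bounded cell, the sums of $x^jz^x$ are exponential polynomials in the end points. For the decomposition in (b), see \cite{ES}.
\end{proof}

\begin{nota}
Let $S\subset P_0$ be a maximal split torus and a minimal parabolic $F$-subgroup of $G$, and let $N_0$ be the unipotent radical of $P_0$. Fix a place $v_0$. The values of the cocharacters of $S$ at a uniformizer form a subgroup $A\subset S(F_{v_0})$. We regard it as a lattice in $\mathfrak a=X_*(S)_\R$ by the rule $|\chi(a)|=q^{\pr\chi a}$, and then write it additively.

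For a standard parabolic $F$-subgroup $R=M_RN_R$, let $A_R\subset A$ consist of the elements central in $M_R$. Let $A^{R,+}\subset A$ consist of the elements dominant for $M_R$, and put $A^+=A^{G,+}$. Given a small compact open subgroup $K$ of $G(\A)$, put
\[
Y_R=R(F)N_R(\A)\backslash G(\A)/K.
\]
This is a discrete set with the quotient measure, $N_R(F)\backslash N_R(\A)$ having volume $1$. We write $\varphi_R$ for the constant term along $R$ of a function $\varphi$.
\end{nota}

We use reduction theory in the following form (\cite{Ha}, \cite{Sp}, \cite[I.2]{MW}). Let $Q$ be standard.
\begin{enumerate}
\item[(R1)] There is a finite set $\Omega\subset G(\A)$ such that $A^{Q,+}\Omega$ maps onto $Y_Q$.
\end{enumerate}
Given any finite $\Omega$, take $c$ large. For $a\in A^{Q,+}$, let $R=R(a)\subset Q$ be the standard parabolic subgroup corresponding to the relative simple roots $\beta$ of $M_Q$ with $\pr\beta a\le c$. Let $g,g'\in\Omega$.
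\begin{enumerate}
\item[(R2)] If $a'\in A^{Q,+}$ and $\gamma\in Q(F)N_Q(\A)$ satisfy $\gamma ag\in a'g'K$, then $a-a'$ lies in a fixed finite set and $\gamma\in R(F)N_Q(\A)$.
\item[(R3)] We have $N_R(\A)ag\subset N_R(F)N_Q(\A)agK$. In particular $\varphi(ag)=\varphi_R(ag)$ for every function $\varphi$ on $Y_Q$.
\end{enumerate}
The set of $a$ with given $R(a)=R$ is a Presburger set contained in finitely many cosets of $A_R$.

\begin{lemma}\label{fund}
There is a Presburger set $\mathcal F\subset A^{Q,+}\times\Omega$ which maps bijectively onto $Y_Q$. The volume of the class of $ag$ is constructible on $\mathcal F$.
\end{lemma}

\begin{proof}
Let $R=R(a)$. By (R2) and (R3), $ag$ and $a'g'$ have the same class in $Y_Q$ if and only if they do in $Y_R$, and the classes of $ag$ in $Y_Q$ and $Y_R$ have the same volume. The group $A_R$ acts on $Y_R$ on the left, multiplying volumes by a character. The equivalent pairs $(a,a')$ lie in finitely many cosets of the diagonal $A_R$. So the volume is constructible, and the equivalence relation is a Presburger set with finite classes. Take the lexicographically least element of each class.
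\end{proof}

\subsection{Zeta function and Eisenstein series}

\begin{defi}
A function $\varphi$ on $Y_Q\times\Z^k$ is \emph{constructible} if, for every $g\in G(\A)$, the function $(a,d)\mapsto\varphi(ag,d)$ is constructible on $A^{Q,+}\times\Z^k$.
\end{defi}

For $Q=G$, conjugation by $G(F)$ extends this property to all of $A$, and then to any split torus of $G$. Constructibility is therefore preserved under pull-back by any homomorphism of semisimple groups, separable or not.

\begin{prop}\label{key}
Let $\varphi$ be constructible on $Y_Q\times\Z^k$. Suppose that each of the sums
\[
E(g,d)=\sum_{\gamma\in Q(F)\backslash G(F)}\varphi(\gamma g,d)
\]
has finitely many nonzero terms. Then $E$ is constructible on $Y_G\times\Z^k$.
\end{prop}

\begin{proof}
Let $\mathcal S_R$ be the space of finitely supported functions on $Y_R$, paired bilinearly with all functions by integration. Let $\epsilon_g^R\in\mathcal S_R$ represent evaluation at $g$, and let $A_R$ act by $a\cdot\epsilon_g^R=\epsilon_{ag}^R$. For $R\subset R'$, summation over $R(F)\backslash R'(F)$ defines a map $\Eis:\mathcal S_R\to\mathcal S_{R'}$, whose transpose is the constant term. These maps are transitive and commute with $A_{R'}$.

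\emph{Step 1. Every element of $\mathcal S_R$ is a finite sum $\sum\Eis\psi_i$, with $R_i\subset R$ and $\psi_i\in\mathcal S_{R_i}$ cuspidal.}
Partition $Y_R$ according to the absolute values of the characters of $R$, using the Iwasawa decomposition. Each $\Eis\epsilon_g^{R'}$ with $R'\subsetneq R$ is real and supported in one part. Fix a part, and let $\mathcal E$ be the span of those supported in it. By (R1) and (R3), $\mathcal E$ contains $\epsilon_y^R$ for all but finitely many $y$ in this part. Its orthogonal is therefore a complement of $\mathcal E$ consisting of finitely supported functions, and these are cuspidal. Conclude by induction on $R$.

\emph{Step 2. For cuspidal $\psi\in\mathcal S_R$ and $\psi'\in\mathcal S_{R'}$, the pairing $\pr{\Eis(a\cdot\psi)}{\Eis(a'\cdot\psi')}$ on $Y_G$ is constructible on $A_R\times A_{R'}$.}
By the constant term formula \cite[II.1.7, II.2.1]{MW}, it equals $\sum_w\pr{M_w(a\cdot\psi)}{a'\cdot\psi'}$. Here $w$ runs over finitely many Weyl elements carrying $M_R$ to $M_{R'}$, and $M_w$ is the intertwining integral. The term of index $w$ is a character of $a'$ times $F_w(a-w^{-1}a')$, where $F_w(a)=\pr{M_w(a\cdot\psi)}{\psi'}$.

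We may assume that $\psi$ is supported in one part. Up to a monomial in $q^\lambda$, the function $\psi_\lambda=\sum_{a\in A_R}q^{\pr\lambda a}a\cdot\psi$ is then the twist by $\lambda$ of a fixed cuspidal automorphic form. For $\operatorname{Re}\lambda$ deep in the positive chamber we have, with absolute convergence,
\[
\sum_{a\in A_R}F_w(a)q^{\pr\lambda a}=\pr{M_w\psi_\lambda}{\psi'}.
\]
We now use the theorem of Morris \cite{Mo}; see also \cite[IV.1.11, IV.1.12, IV.4]{MW}. On the finite-dimensional spaces of cusp forms concerned, the intertwining operator is a product of rank one operators. Each of these is a rational function of one variable $q^{-\pr\lambda u}$, with $u$ a positive rational multiple of a positive coroot for $R$.

The right-hand side is thus a Laurent polynomial divided by a product of binomials $1-cq^{-\pr\lambda u}$, after refining the lattice if necessary. The vectors $u$ lie in an open half-space. Expanding in geometric series and applying Lemma \ref{presb}(a), we find that $F_w$ is constructible.

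\emph{Step 3.} Fix $g,g'\in G(\A)$. Let $a\in A^{Q,+}$ vary with $R(a)=R$ and $a\in a_0+A_R$. By (R3), and Step 1 applied to $\epsilon^R_{a_0g}$,
\[
\epsilon_{ag}^Q=\Eis\bigl((a-a_0)\cdot\epsilon_{a_0g}^R\bigr)=\sum_i\Eis\bigl((a-a_0)\cdot\psi_i\bigr),
\]
with cuspidal $\psi_i$ independent of $a$. The same applies to $\epsilon_{a'g'}^G$ for $a'\in A^+$. By Step 2, the kernel $\pr{\Eis\epsilon_{ag}^Q}{\epsilon_{a'g'}^G}$ is constructible in $(a,a')$. Finally
\[
E(a'g',d)=\sum_{(a,g)\in\mathcal F}\vol(ag)\,\varphi(ag,d)\,\pr{\Eis\epsilon_{ag}^Q}{\epsilon_{a'g'}^G},
\]
and this sum has finitely many nonzero terms. Lemmas \ref{fund} and \ref{presb}(a) finish the proof.
\end{proof}

\begin{prop}\label{constr}
Let $L_1,\dots,L_k$ be linearized line bundles on $V$, one of them ample, with adelic metrics satisfying {\rm(P)}. Let $h(x,g)\in\Z^k$ be the vector of their logarithmic heights. Then
\[
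\mathcal N(g,d)=\#\{x\in V(F):h(x,g)=d\}
\]
is constructible on $Y_G\times\Z^k$.
\end{prop}

\begin{proof}
We use induction on $\dim V$, the case of a point being clear. We may replace the $L_i$ by powers, and $G$ by its faithful quotient. Take $Q$ and $V'$ as in Lemma \ref{tower}, and choose $P_0\subset Q$. By \eqref{decomp},
\[
\mathcal N(g,d)=\sum_{\gamma\in Q(F)\backslash G(F)}\varphi(\gamma g,d),\qquad
\varphi(g,d)=\#\{x\in V'(F):h(x,g)=d\}.
\]
The sum is finite by the Northcott property.

Let $\xi:Q\to G'$ be the adjoint quotient. After passing to powers again, each $L_i|_{V'}$ has a $G'$-linearization. It differs from the given $Q$-linearization by a character of $Q$. Hence $\varphi$ is a function on $Y_Q\times\Z^k$, and for fixed $g$,
\[
h(x,ag)=h'(x,\xi(a))+\chi(a)\qquad(x\in V'(F),\ a\in A).
\]
Here $\chi$ is linear and $h'$ is the height on $V'$ for the metrics translated by $g$. By induction $\varphi$ is constructible, so Proposition \ref{key} applies.
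\end{proof}

Under (P), the function $\mathcal N(d)=\#\{x\in V(F):h(x)=d\}$ is therefore constructible on $\Pic(V)^\vee$. Ample heights are bounded below, so Lemma \ref{presb}(b) proves the rationality assertion of Theorem \ref{main}(i).

\subsection{Rates of growth}

In this subsection and the next two, we assume Hypothesis \ref{H2} and take $S\subset T\subset B\subset P_0=P_{I_0}\subset P$.

\begin{nota}
Write the elements of $\mathfrak a$ as $a=\sum_{\beta\in\Delta}a_\beta\check\beta$. The coordinates are $\Gamma$-invariant, and $\pr\beta a=0$ for $\beta\in I_0$. Write the elements of $\Pic(V)_\R^\vee$ as invariant families $(d_\alpha)_{\alpha\in\Sigma}$, with $\pr sd=\sum s_\alpha d_\alpha$. Each $a\in\mathfrak a$ defines such a family, and $h(o,a)=h(o)-a$. The \emph{excess} of $x\in V(F)$ at $a\in A$ is
\[
\ex(x,a)=h(x,a)+a.
\]
For $J\subset\Sigma$, let $\widehat J$ be the union of the components of $I\cup J$ which meet $J$.
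\end{nota}

We shall use two properties of the excess.

First, \emph{its coordinates are bounded below for $a\in A^+$.} A multiple $\lambda$ of any rational effective class is globally generated and linearized. Among a fixed basis of $S$-eigenvectors in its space of sections, choose $\sigma$ with $\sigma(x)\ne0$. We have $\sigma(x)a=\mu(a)\sigma(xa)$, where $\lambda-\mu$ is a sum of positive roots. Hence $H(\lambda,x,a)\gg q^{-\pr\mu a}\ge q^{-\pr\lambda a}$.

Second, let $R=P_D$ be a standard parabolic $F$-subgroup and let $x$ be a rational point of the orbit $oR$. \emph{The coordinates of $\ex(x,a)$ outside $D$ are bounded. Up to $O(1)$, the others are those of the excess computed on $oR$ for the adjoint quotient of $R$.} Indeed the two linearizations differ by a character, which cancels in $h(x,a)-h(o,a)$.

\begin{defi}
A \emph{growth triple} of $V$ is a triple $(a,\delta,\nu)\in\mathfrak a\times\Pic(V)_\R^\vee\times[0,\infty]$ for which there exist $\tau_n\to\infty$, $a_n\in A^+$ and nonempty finite sets $E_n\subset V(F)$ with
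\[
a_n/\tau_n\to a,\qquad\ex(x,a_n)/\tau_n\to\delta\ \text{ uniformly for }x\in E_n,\qquad(\log_q\#E_n)/\tau_n\to\nu.
\]
\end{defi}

This notion does not depend on the metrics. The vector $a$ is dominant and the coordinates of $\delta$ are nonnegative.

\begin{lemma}\label{smooth}
Suppose that $P$ is smooth.
\begin{enumerate}
\item[(a)] If $\lambda-\kappa$ is ample, then $\sum_xH(\lambda,x,a)^{-1}\ll q^{\pr\lambda a}$ for $a\in A^+$.
\item[(b)] Every growth triple satisfies $\nu\le\pr\kappa\delta$. If equality holds and $J$ is the support of $\delta$, then $\pr\beta a=0$ for all $\beta\in\widehat J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $V(F)$ is the union of the cells $owN_0(F)$, where $w$ belongs to the relative Weyl group and is shortest in its coset under the Weyl group of $P$. The stabilizer of $ow$ in $N_0$ is $N_w=N_0\cap w^{-1}N_0w$. Let $\rho$ be half the sum of the positive roots, restricted to $\mathfrak a$, and put $\mu=\lambda-\rho$. For $n$ in a compact subset of $N_0(\A)$ and $a\in A^+$, the element $a^{-1}na$ stays bounded. Averaging over $N_0(F)\backslash N_0(\A)$ and unfolding gives
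\begin{equation}\label{cell}
\begin{split}
\sum_{x\in owN_0(F)}H(\lambda,x,a)^{-1}&\ll\int_{N_w(\A)\backslash N_0(\A)}H(\lambda,o,wna)^{-1}dn\\
&=c_w(\lambda)\,q^{\pr\lambda a-\pr{\mu-w^{-1}\mu}a}.
\end{split}
\end{equation}
The equality comes from the substitution $n\mapsto ana^{-1}$. The constant $c_w(\lambda)$ is finite by the convergence in Theorem \ref{peyre}.

Let $w=s_{\alpha_1}\cdots s_{\alpha_k}$ be a reduced expression in relative simple reflections, and put $\beta_j=s_{\alpha_1}\cdots s_{\alpha_{j-1}}\alpha_j$. Then $\mu-w^{-1}\mu=\sum_j\pr\mu{\check\beta_j}\alpha_j$. The $\beta_j$ are roots of the unipotent radical of $P$. Also $\kappa-\rho=w_P\rho$, where $w_P$ is the longest element of the Weyl group of $P$. Hence
\[
\pr\mu{\check\beta_j}\ge\pr\rho{w_P\check\beta_j}>0.
\]
This proves (a).

For (b) we use induction on the rank of $G$. We may assume that all the $E_n$ lie in one cell. Let $R=P_D$ be the smallest standard parabolic $F$-subgroup containing $w$.

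If $R=G$, every relative simple root is among the $\alpha_j$. From \eqref{cell} we get $\nu\le\pr\lambda\delta-\pr{\mu-w^{-1}\mu}a$. Letting $\lambda$ tend to $\kappa$ gives $\nu\le\pr\kappa\delta$, with equality only if $a=0$.

If $R\ne G$, then $J\subset D$ and we obtain a growth triple of $oR$. For $\alpha\in\Sigma\cap D$,
\[
\kappa_\alpha=2-\sum_{\beta\in\Phi_I^+}\pr\beta{\check\alpha}\ \ge\ 2-\sum_{\beta\in\Phi_{I\cap D}^+}\pr\beta{\check\alpha}=\kappa_\alpha(oR).
\]
Equality forces $D$ to contain each component of $I$ adjacent to $\alpha$, as one sees from the highest root of that component. So $\nu\le\pr\kappa\delta$ by induction. In case of equality we have $\widehat J\subset D$, and the induction hypothesis gives the last assertion.
\end{proof}

\begin{prop}\label{growth}
For any $P$ satisfying Hypotheses \ref{H1} and \ref{H2}, every growth triple satisfies $\nu\le\pr\kappa\delta$. If equality holds, the support $J$ of $\delta$ is admissible and $\pr\beta a=0$ for all $\beta\in\widehat J$.
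\end{prop}

\begin{proof}
We use induction on $\dim V$. Passing to the faithful quotient removes the components of $\Delta$ contained in $I$ and rescales the other simple roots by positive factors. It preserves the excess and the class $\kappa$. It also preserves dominance, if the new minimal parabolic subgroup is chosen in the image of $P_0$. So we may assume that the action is faithful and use Lemma \ref{tower}.

For each $n$ and each class in $Q(F)\backslash G(F)$, (R1) gives a representative $\gamma$ and an element $b\in A^{Q,+}$ with $\gamma a_n\in N_Q(\A)b\,\Omega K$. For $x'\in V'(F)$ we then have
\begin{equation}\label{add}
\ex(x'\gamma,a_n)=\ex(x',b)+(a_n-b)+O(1).
\end{equation}
Up to $O(1)$, the vector $a_n-b$ also gives the excess at $a_n$ of the point $o\gamma$, both in $X=P_I\backslash G$ and in $P_0\backslash G$. So its coordinates outside $I_0$ are bounded below. If $x'\gamma\in E_n$, its coordinates in $\Sigma$ are $O(\tau_n)$, by \eqref{add} and the lower bound for the excess on $V'$. Moreover
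\[
\pr\beta{a_n-b}=0\quad(\beta\in I_0),\qquad\pr\beta{a_n-b}\le\pr\beta{a_n}\quad(\beta\in I).
\]
Inverse Cartan matrices have nonnegative entries. It follows that all coordinates of $a_n-b$ are bounded below and are $O(\tau_n)$.

There are thus only polynomially many possible $b$. Without changing $\nu$, we may assume that $b=b_n$ is the same for all points of $E_n$. Let $E_n'\subset V'(F)$ and $E_n''\subset X(F)$ be the sets of points $x'$ and $o\gamma$ which occur. Then $\#E_n\le\#E_n'\cdot\#E_n''$. Along a subsequence, $b_n/\tau_n$ tends to a limit, again denoted by $b$, and $c=a-b$ has nonnegative coordinates. After a further extraction we obtain growth triples $(b,\delta',\nu')$ of $V'$ and $(a,\delta'',\nu'')$ of $X$, with $\delta''=c|_\Sigma$ and $\delta=\delta'+\delta''$.

By definition $\kappa(V')=\kappa|_{V'}$. The induction hypothesis and Lemmas \ref{smooth} and \ref{adm}(c) give
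\[
\nu\le\nu'+\nu''\le\pr\kappa{\delta'}+\pr{\kappa(X)}{\delta''}\le\pr\kappa\delta.
\]

Suppose that equality holds. Let $J'$ and $J''$ be the supports of $\delta'$ and $\delta''$, so that $J=J'\cup J''$. By induction, $J'$ is admissible and the roots in $\widehat{J'}$ vanish on $b$. By the two lemmas, $J''$ is admissible and the roots in $\widehat{J''}$ vanish on $a$.

Let $C$ be a component of $\widehat{J'}$, and suppose that $c_\beta=0$ for some $\beta\in C$. Then
\[
0=\pr\beta b=\pr\beta a+\sum_{\beta'\in\Delta-\{\beta\}}c_{\beta'}\,|\pr\beta{\check\beta'}|,
\]
and all terms are nonnegative. So $\pr\beta a=0$, and $c$ vanishes at the neighbours of $\beta$. By connectedness, all roots of $C$ vanish on $a$, and $c$ vanishes on $C$ and at its neighbours. Thus $C$ is a component of $\widehat J$, and $C\cap J=C\cap J'$ is admissible.

Let $D$ be a component of $\widehat J$ which is not of this form. Then $c$ is positive on $D\cap J'$. So $D\cap J\subset J''$ and $D\subset\widehat{J''}$. Again $D\cap J$ is admissible and the roots of $D$ vanish on $a$. Lemma \ref{adm}(a) concludes the proof.
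\end{proof}

\subsection{Order of the pole}

Let $J\subset\Sigma$ be $\Gamma$-stable. Choose a Frobenius kernel $\mathcal K$ of $G$ with $P\subset\mathcal KP_I$, and consider
\[
\pi_J:V\longrightarrow\mathcal KP_{I\cup J}\backslash G.
\]
Its reduced geometric fibres are the translates of $V_J$. An ample class on the target pulls back to a positive combination of the $\varpi_\alpha$ with $\alpha\in\Sigma-J$. Put $|d|_J=\sum_{\alpha\in\Sigma-J}|d_\alpha|$.

\begin{lemma}\label{fibre}
Let $Z$ be a geometrically reduced closed $F$-subscheme of a fibre of $\pi_J$ over a rational point. There is a closed $F$-immersion $\iota:Z\to V_J$ such that $\iota^*(M|_{V_J})\simeq M|_Z$ over $\Fb$ for all $M\in\Pic V$. It is an isomorphism if and only if $\overline Z$ is a translate of $V_J$.
\end{lemma}

\begin{proof}
Let $N^-$ be the unipotent radical opposite to $P_{I\cup J}$, and let $\mathcal U$ be the inverse image under $\pi_J$ of the open $N^-$-orbit. Then $\mathcal U(\Fb)=V_J(\Fb)N^-(\Fb)$. As $G(F)$ is Zariski dense in $G$, we may translate $Z$ into $\mathcal U$.

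Choose an $F$-cocharacter $\eta$ central in the Levi subgroup of $P_{I\cup J}$, such that $\eta(u)^{-1}n\eta(u)\to1$ as $u\to0$ for $n\in N^-$. Then $xn\eta(u)\to x$ for $x\in V_J$. So $V_J$ is a component of the smooth fixed scheme $V^\eta$, and $\mathcal U$ is its attracting cell. By the theorem of Bia{\l}ynicki-Birula, which holds over any field \cite{He}, the limit map $\mathcal U\to V_J$ is an $F$-morphism. On $V_Jn$ it is the translation by $n^{-1}$.

The reduced scheme $\overline Z$ lies in one $V_Jn$, and translations act trivially on $\Pic\overline V$. The restriction of the limit map to $Z$ therefore has the required properties.
\end{proof}

The lemma applies to the Zariski closure of the set of rational points of a fibre, and $\iota$ changes logarithmic heights by a bounded amount. The points $x$ with bounded $|h(x)|_J$ lie in finitely many fibres. Under (P), Proposition \ref{equi}(b) thus gives
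\begin{equation}\label{strip}
\mathcal N(d)\ll q^{\pr\kappa d}\qquad\text{if $J$ is admissible and $|d|_J$ stays bounded.}
\end{equation}

\begin{prop}\label{bound}
Under {\rm(P)}, there is $\varepsilon>0$ such that, for all $d$,
\[
\mathcal N(d)\ll q^{\pr\kappa d}\sum_Jq^{-\varepsilon|d|_J},
\]
where $J$ runs over the $\Gamma$-stable admissible sets.
\end{prop}

\begin{proof}
The function $f(d)=\mathcal N(d)q^{-\pr\kappa d}$ is constructible, and the coordinates of $d$ are bounded below on its support. By Lemma \ref{presb}(b), it suffices to treat a set $\{d_0+\sum n_iv_i:n\in\N^k\}$, where the $v_i$ have nonnegative coordinates, on which
\[
f=\sum_zP_z(n)z^n
\]
with distinct $z$ and nonzero polynomials $P_z$. Fix one $z$. The translates of $f$ by $\N^k$ span a finite-dimensional space. Its decomposition into generalized eigenspaces shows that it contains both $P_z(n)z^n$ and $z^n$.

For $u\in\N^k$, there are therefore points $n=mu+O(1)$, with $m\to\infty$, at which $f\gg|z^u|^m$. They yield a growth triple $(0,\delta,\nu)$ with $\delta=\sum u_iv_i$ and
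\[
\nu\ge\pr\kappa\delta+\log_q|z^u|.
\]
Proposition \ref{growth} first shows that $|z_i|\le1$ for all $i$. Now take for $u$ the indicator function of $U=\{i:|z_i|=1\}$. The case of equality shows that the union $J$ of the supports of the $v_i$, for $i\in U$, is admissible.

By \eqref{strip}, every translate of $f$ is bounded when the $n_i$ with $i\notin U$ are fixed. The same is then true of $P_z(n)z^n$. So $P_z$ does not involve the variables in $U$, and $P_z(n)z^n$ decays exponentially in $\sum_{i\notin U}n_i$. Since $|d|_J\ll1+\sum_{i\notin U}n_i$, this term is $O(q^{-\varepsilon|d|_J})$ for some $\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Convergence does not depend on the metrics. If $\operatorname{Re}s-\kappa$ is ample, it follows from Proposition \ref{bound}. Otherwise $\operatorname{Re}s_\alpha\le\kappa_\alpha$ on some $\Gamma$-orbit $J$. By Lemma \ref{adm} and Theorem \ref{peyre}, the sum over $V_J(F)$ already fails to converge absolutely.
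\end{proof}

\subsection{Value of the constant}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
For $J\in\mathcal J(L)$, fix an ample logarithmic height on the target of $\pi_J$. Let $E_J(m)$ be the set of $x\in V(F)$ such that $\pi_J(x)$ has height at most $m$. It consists of the rational points of finitely many fibres.

Consider one of these fibres, and let $Z$ be the Zariski closure of its rational points. If $\iota:Z\to V_J$ is an isomorphism, then $Z\in\mathcal W(L)$, and the contribution of the fibre to $(s-1)^r\zeta_V(sL)$ tends to $\theta_H^*(Z)$ by Proposition \ref{equi}(a). Otherwise $\iota(Z)$ is a proper closed subset of $V_J$, and the contribution tends to $0$ by the same proposition. Conversely, each $W\in\mathcal W(L)$ is isomorphic to some $V_J$ by Lemma \ref{fibre}. Its rational points are therefore dense, and it occurs as such a $Z$ when $m$ is large.

It remains to bound the overlaps and the remaining points. For this we may change the metrics and assume (P). If $J\ne J'$ are in $\mathcal J(L)$, the coordinates of $h(x)$ outside $J\cap J'$ are bounded on $E_J(m)\cap E_{J'}(m)$. By Proposition \ref{bound}, this intersection contributes $O_m((s-1)^{1-r})$ to $\zeta_V(sL)$.

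By the same proposition, the points outside all the $E_J(m)$ contribute at most a constant times
\[
\sum_{J_1}\ \sum_dq^{-\pr{sL-\kappa}d-\varepsilon|d|_{J_1}}.
\]
Here $J_1$ is stable and admissible, the coordinates of $d$ are bounded below, and, for large $m$, $|d|_J\gg m$ for every $J\in\mathcal J(L)$. The inner sum is bounded by a product of geometric series, one for each $\Gamma$-orbit. Put $J=J_1\cap\Sigma(L)$, which is admissible. Each orbit in $J$ gives $O((s-1)^{-1})$, and the other series converge uniformly for $s$ near $1$. If $J\notin\mathcal J(L)$, the sum is $O((s-1)^{1-r})$. If $J\in\mathcal J(L)$, it is $O(q^{-\varepsilon'm}(s-1)^{-r})$ for some $\varepsilon'>0$.

Let $\Theta_m$ be the sum of the $\theta_H^*(W)$ found in the sets $E_J(m)$. We have shown that
\[
\Theta_m\le\liminf_{s\to1^+}(s-1)^r\zeta_V(sL)\le\limsup_{s\to1^+}(s-1)^r\zeta_V(sL)\le\Theta_m+O(q^{-\varepsilon'm}).
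\]
So the increasing sequence $\Theta_m$ is bounded, and the formula follows on letting $m\to\infty$. The sum is positive because $V_J\in\mathcal W(L)$ for $J\in\mathcal J(L)$.
\end{proof}

\subsection{Domain of convergence in general}

We now drop Hypothesis \ref{H2}. Repeated use of Lemma \ref{tower} gives a chain
\[
V=V^{(0)}\supset V^{(1)}\supset\dots\supset V^{(m)}
\]
ending in a rational point, with groups $G^{(i)}$ acting faithfully on $V^{(i)}$. We make the choices in the following order. In $G^{(i)}$, choose a maximal split torus $S^{(i)}$ and a minimal parabolic subgroup $P_0^{(i)}\supset S^{(i)}$. For $i>0$, we require that the first contain the image of $S^{(i-1)}$ and that the second lie in the image of $P_0^{(i-1)}$. Then take for $V^{(i+1)}$ the fibre whose stabilizer $Q^{(i)}$ is standard. We use the point $V^{(m)}$ as the base point $o$. It is fixed by all the groups $S^{(i)}N_0^{(i)}$.

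For a real class $s$ on $V^{(i)}$, let $s^{(i)}$ be the weight of $S^{(i)}$ on its fibre at $o$, for the $G^{(i)}$-linearization. This weight is dominant if $s$ is ample, because the stabilizer of $o$ contains, over $\Fb$, a Borel subgroup containing $S^{(i)}N_0^{(i)}$. Since the ample cone is open, the stabilizer of this weight in the relative Weyl group is the same for all ample $s$. It defines a standard parabolic subgroup $R^{(i)}$. By linearity, $s^{(i)}$ is a real class on the flag variety $X^{(i)}=R^{(i)}\backslash G^{(i)}$ for every $s$.

\begin{prop}\label{general}
For $s\in\Pic(V)_\R$, the series $\zeta_V(s)$ converges if and only if $s^{(i)}-\omega_{X^{(i)}}^{-1}$ is ample on $X^{(i)}$ for $0\le i<m$.
\end{prop}

\begin{proof}
We use induction on $m$, and prove in addition that these conditions imply
\begin{equation}\label{last}
\sum_{x\in V(F)}H(s,x,a)^{-1}\ll H(s,o,a)^{-1}\qquad(a\in A^+).
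\end{equation}
Drop the index $0$ from the groups, and put $V'=V^{(1)}$.

Suppose that $\zeta_V(s)$ converges. Then so does $\zeta_{V'}(s)$, which gives the conditions for $i>0$. Let $\gamma\in G(F)$ fix $o$, and write $\gamma=n_1wn_2$ with $n_j\in N_0(F)$ and $w$ normalizing $S$. Then $w$ fixes $o$, hence the weights at $o$, so $\gamma\in R(F)$. Now choose in each class of $R(F)\backslash G(F)$ a representative $\gamma\in N_R(\A)b\,\Omega K$ with $b\in A$. The points $o\gamma$ are distinct. The height $H(s,o\gamma)$ and the $s^{(0)}$-height of the point $R\gamma$ of $X^{(0)}$ are both comparable to $q^{-\pr{s^{(0)}}b}$. So $\zeta_{X^{(0)}}(s^{(0)})$ converges, and Theorem \ref{main}(ii) gives the condition for $i=0$.

Conversely, suppose that the conditions hold. An ample class on $Q\backslash G$ pulls back to a class on $V$, so its weight is a character of $R$. Hence $R\subset Q$. In each class of $Q(F)\backslash G(F)$, choose $\gamma$ with $\gamma a\in N_Q(\A)b\,\Omega K$ and $b\in A^{Q,+}$. The image of $b$ in $G^{(1)}$ is dominant. By \eqref{last} for $V'$,
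\[
\sum_{x'\in V'(F)}H(s,x'\gamma,a)^{-1}\ll H(s,o,b)^{-1}\ll H(s^{(0)},R\gamma,a)^{-1},
\]
the last height being taken on $X^{(0)}$. The points $R\gamma$ are distinct. Summing over $\gamma$ and applying Lemma \ref{smooth}(a) gives \eqref{last}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rem}
Hypothesis \ref{H2} cannot be removed from assertion (ii). Let $D$ be a central division algebra of degree $p$ over $F$, let $G=\mathrm{SL}_2(D)$, and let $Q$ be a minimal parabolic subgroup. The Frobenius twist of $D$ is split. So $Q$ acts on $\PP^{p-1}$ through its first diagonal block and Frobenius. Let $P\subset Q$ be the stabilizer of a rational point. With a suitable numbering, $\Sigma=\{\alpha_1,\alpha_p\}$ in type $A_{2p-1}$. By Proposition \ref{general}, $\zeta_V(s_1\varpi_1+s_p\varpi_p)$ converges for real $s_1,s_p$ exactly when $s_1>p^2$ and $s_1+ps_p>2p^2$. This region is not a translate of the ample cone.
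\end{rem}

\end{document}
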